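\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cc}{\mathbf{c}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NTUmin}{\mathrm{NTUmin}}
\newcommand{\NTUmax}{\mathrm{NTUmax}}
\newcommand{\TUmin}{\mathrm{TUmin}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\title{Frugality of Vertex Cover Auctions by a Single Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{vertex cover auction}, a buyer purchases a vertex cover of a
graph from agents who own the vertices and have private costs. Elkind,
Goldberg and Goldberg proved that every monotone, locally optimal auction
with threshold payments has frugality ratio at most $2\Delta$, where
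$\Delta$ is the maximum degree. Their proof bounds an auxiliary benchmark
using minimum cuts and maximum flows, and then transfers the bound to the
benchmark of interest.

We replace both steps with one exchange of vertices, of a kind that goes
back to Hajnal. The resulting proof is a few lines long and uses only the
definitions.
\end{abstract}

\section{Introduction}

A buyer who needs a team of agents, and does not know their costs, can
elicit these costs with a truthful auction~\cite{nr}. Truthfulness has a
price, since the winners must usually be paid more than they spend. The
\emph{frugality ratio}, introduced by Archer and Tardos~\cite{at}, measures
this price by comparing the buyer's total payment with a benchmark. We use
the benchmark of Karlin, Kempe and Tamir~\cite{kkt}, denoted by $\nu$ or
$\NTUmin$, which models the cheapest equilibrium of a first-price auction.

Elkind, Goldberg and Goldberg~\cite{egg} studied the case where the teams
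are the vertex covers of a graph. Their main theorem bounds the frugality
ratio of a large class of auctions by $2\Delta$. The class contains a
polynomial-time auction whose cover costs at most twice the optimum.

The difficult part of the theorem is to show that $\NTUmin$ is at least the
cost of the vertices \emph{outside} a cheapest cover. In~\cite{egg} this is
first proved for a larger benchmark, $\NTUmax$. The proof takes a minimum
cut in an auxiliary network, splits the network in two, augments a maximum
flow in one part, and checks that the bids read off this flow are feasible.
A bootstrapping argument with a new cost vector then passes to $\NTUmin$.

\subsection{Our results}

\noindent\textbf{Vertex cover auctions\ }
We give a direct proof of the $2\Delta$ bound, with the same hypotheses and
the same constant (Theorem~\ref{thm:main}). Rather than construct
equilibrium bids, we take any such bids and use the covers that tie with
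the winning one. We list these covers, and group the vertices by the first
cover in the list that disagrees with the winning one about them. One
exchange shows that in each group the winners bid at least as much as the
losers cost. No flows, cuts, duality, induction or second benchmark are
needed.

\medskip
\noindent\textbf{Frugality ratios\ }
Section~\ref{sec:lower} contains two short complements. The constant
$2\Delta$ is attained within the class. For the smaller benchmark $\TUmin$,
a case left undecided in~\cite{egg}, the worst ratio in the class is
$\Theta(\Delta^2)$.

\subsection{Related work on vertex covers}

Talwar~\cite{t} and Calinescu~\cite{cal} analysed vertex cover auctions
with respect to an earlier benchmark. After~\cite{egg}, better ratios were
obtained for particular auctions that scale the bids by an eigenvector.
Kempe, Salek and Moore~\cite{ksm} do this for $\NTUmax$. Chen, Elkind,
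Gravin and Petrov~\cite{cegp} do it for $\NTUmin$, and quote the difficult
inequality from~\cite{egg}. Lemma~\ref{lem:exchange} below supplies that
step of their analysis as well.

The idea behind our proof comes from extremal graph theory.
Hajnal~\cite{h} showed that a nonempty family $\Lambda$ of maximum
independent sets, each of size $\alpha$, satisfies
$|\bigcap\Lambda|+|\bigcup\Lambda|\ge 2\alpha$.
Lemma~\ref{lem:exchange} is a weighted case of this inequality, and our
exchange is the step of its usual inductive proof, made for all members of
the family at once. Matching versions of the inequality are due to Boros,
Golumbic and Levit~\cite{bgl} and to Levit and Mandrescu~\cite{lm}, who
apply a similar exchange to a minimal counterexample. We therefore claim
neither the graph inequality nor the exchange as new. Our contribution is
to show that the equilibrium conditions are exactly what this exchange
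requires, so that it can replace the flow and bootstrapping arguments. We
have not found this connection in the literature on auctions. Our proofs do
not invoke any of these results.

\section{Preliminaries}

Let $G=(V,E)$ be a finite simple graph of maximum degree $\Delta$, and let
$N(v)$ be the set of neighbours of $v$. A \emph{cover} is a set of vertices
that meets every edge. Each vertex $v$ has a cost $c_v\ge0$. For a vector
$\mathbf{x}$ and a set $U\subseteq V$ we write $x(U)=\sum_{u\in U}x_u$.

An \emph{allocation rule} maps each vector $\bb$ of non-negative bids to a
cover, whose members \emph{win}. It is \emph{monotone} if a loser still
loses after raising its own bid. It is \emph{locally optimal} if $v$ loses
whenever $b_v>b(N(v))$. The \emph{threshold bid} $t_v$ of a winner is the
supremum of the bids with which it wins, the other bids being fixed. For a
locally optimal rule, then, $t_v\le b(N(v))$.

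An auction $\M$ with a monotone rule that pays $t_v$ to each winner $v$,
and nothing to the losers, is truthful~\cite{nr}. Accordingly, we write
$p_{\M}(\cc)$ for its total payment when the bids equal the costs $\cc$.

\section{Frugality ratios}

Let $S$ be a cheapest cover under $\cc$, with ties broken
lexicographically. The benchmark $\NTUmin(\cc)$ is the minimum of $b(S)$
over all $(b_v)_{v\in S}$ such that
\begin{itemize}
\item[(1)] $b_v\ge c_v$ for every $v\in S$;
\item[(2)] $b(S\setminus T)\le c(T\setminus S)$ for every cover $T$;
\item[(3)] every $v\in S$ is omitted by some cover $T$ for which (2) is an
equality.
\end{itemize}
(Such bids exist: start from the costs and raise each bid in turn as far as
(2) permits.) Replacing (1) by $b_v\ge0$ defines $\TUmin(\cc)$. The
\emph{frugality ratio} $\phi_{\NTUmin}(\M)$ is the supremum of
$p_{\M}(\cc)/\NTUmin(\cc)$ over cost vectors $\cc$, and $\phi_{\TUmin}(\M)$
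is defined in the same way.

We always extend $\bb$ to $V$ by setting $b_v=c_v$ for $v\notin S$. Then
$b(T)-b(S)=c(T\setminus S)-b(S\setminus T)$, so (2) and (3) say that
\begin{equation}
\begin{gathered}
\text{$S$ is a cheapest cover under $\bb$, and}\\
\text{every $v\in S$ is omitted by some cheapest cover under $\bb$.}
\end{gathered}\tag{$*$}
\end{equation}

\section{Truthful mechanisms for vertex cover}

\subsection{Upper bound}

\begin{theorem}[Elkind, Goldberg and Goldberg~\cite{egg}]\label{thm:main}
Let $\M$ be an auction on $G$ with a monotone, locally optimal allocation
rule and threshold payments. Then $p_{\M}(\cc)\le2\Delta\cdot\NTUmin(\cc)$
for all $\cc$. Hence $\phi_{\NTUmin}(\M)\le2\Delta$.
\end{theorem}

Let $W$ be the set of non-isolated vertices outside $S$. We first bound the
payment in terms of $c(S)$ and $c(W)$, by the same count as in~\cite{egg}.
We then show that neither quantity exceeds the benchmark.

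\begin{lemma}\label{lem:pay}
$p_{\M}(\cc)\le\Delta\,(c(S)+c(W))$.
\end{lemma}

\begin{proof}
Each vertex $v$ is paid at most $c(N(v))$. The total is therefore at most
$\sum_{u\in V}\deg(u)\,c_u$, and $\deg(u)=0$ for $u\notin S\cup W$.
\end{proof}

\begin{lemma}\label{lem:exchange}
If $\bb$ satisfies $(*)$, then $b(W)\le b(S)$.
\end{lemma}

\begin{proof}
List the cheapest covers under $\bb$ as $T_1,\dots,T_k$, in any order.
Every vertex of $S$ is omitted by one of them. Every vertex of $W$ has a
neighbour in $S$, and so is contained in one of them. Thus $S$ and $W$ are
partitioned by the sets
\begin{align*}
S_i&=\{v\in S:\ T_i\text{ is the first cover in the list that omits }v\},\\
W_i&=\{w\in W:\ T_i\text{ is the first cover in the list that contains }w\}.
\end{align*}
We claim that $(T_i\setminus W_i)\cup S_i$ is a cover. Only edges $wv$ with
$w\in W_i$ need checking. The covers $S,T_1,\dots,T_{i-1}$ all omit $w$, so
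they all contain $v$. Hence $v\notin W_i$, and either $v\in T_i$ or
$v\in S_i$. This proves the claim.

The new cover costs $b(T_i)-b(W_i)+b(S_i)$. As $T_i$ is cheapest,
$b(W_i)\le b(S_i)$. Summing over $i$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bb$ attain $\NTUmin(\cc)$. We have $c(S)\le b(S)$ by~(1), and
$c(W)=b(W)\le b(S)$ by Lemma~\ref{lem:exchange}. Lemma~\ref{lem:pay} now
gives $p_{\M}(\cc)\le2\Delta\,b(S)$.
\end{proof}

\begin{remark}
If $G$ has no isolated vertices, Lemma~\ref{lem:exchange} gives the
inequality $\NTUmin(\cc)\ge c(V\setminus S)$ of~\cite{egg}. That inequality
can fail when an isolated vertex has positive cost, which is why we work
with $W$. Theorem~\ref{thm:main} holds for all graphs.
\end{remark}

\subsubsection*{The local ratio auction}

For completeness, we also verify the application made in~\cite{egg}.

\begin{corollary}
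There is a truthful polynomial-time vertex cover auction with approximation
ratio at most $2$ and $\phi_{\NTUmin}\le2\Delta$.
\end{corollary}

\begin{proof}
The algorithm of Bar-Yehuda and Even~\cite{bye} scans the edges in a fixed
order. At edge $e$ it subtracts from the remaining bids of both endpoints
the smaller of the two, $\epsilon_e$. The vertices that end at $0$ win, and
they form a cover. Their total bid is at most $2\sum_e\epsilon_e$, while
every cover has total bid at least $\sum_e\epsilon_e$.

Fix $v$, run the algorithm with $b_v=\infty$, and let $L\le b(N(v))$ be the
total amount subtracted from $v$. A run with finite $b_v$ makes the same
subtractions as long as the remaining bid of $v$ stays positive. So $v$
loses exactly when $b_v>L$. Hence the rule is monotone and locally optimal,
and $t_v=L$ is computable in polynomial time. Theorem~\ref{thm:main}
applies.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

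It is shown in~\cite{egg} that on the complete bipartite graph
$K_{\Delta,\Delta}$ every truthful auction has ratio at least $\Delta/2$.
Here we ask instead how bad an auction covered by Theorem~\ref{thm:main}
can be.

Let $\M^*$ select every $v$ with $b_v\le b(N(v))$ and pay it its threshold
bid $b(N(v))$. The selected set is a cover, because it contains the lower
bidder on each edge. The rule is monotone and locally optimal.

\begin{proposition}
On $K_{\Delta,\Delta}$ we have $\phi_{\NTUmin}(\M^*)=2\Delta$.
\end{proposition}

\begin{proof}
With unit costs, all $2\Delta$ vertices win and each is paid $\Delta$. The
two sides are disjoint cheapest covers, so $\bb=\cc$ satisfies (1)--(3) and
$\NTUmin(\cc)=\Delta$.
\end{proof}

Lemma~\ref{lem:exchange} does not use condition~(1), so it applies to
$\TUmin$ too. Since $\Delta^2-\Delta+1>2\Delta$ for $\Delta\ge3$, the next
result shows that the bound $2\Delta$ nevertheless does not carry over.

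\begin{proposition}
Every auction $\M$ as in Theorem~\ref{thm:main} satisfies
$\phi_{\TUmin}(\M)\le\Delta^2+\Delta$. For each $\Delta\ge2$ there is a
graph of maximum degree $\Delta$ on which
$\phi_{\TUmin}(\M^*)\ge\Delta^2-\Delta+1$.
\end{proposition}

\begin{proof}
For $v\in S$ the set $(S\setminus\{v\})\cup N(v)$ is a cover, so
$c_v\le c(N(v)\cap W)$. Summing gives $c(S)\le\Delta\,c(W)$. By
Lemmas~\ref{lem:pay} and~\ref{lem:exchange},
\[
p_{\M}(\cc)\le\Delta(\Delta+1)\,c(W)\le\Delta(\Delta+1)\,\TUmin(\cc).
\]

For the lower bound we use an instance from~\cite[Section~6.1]{egg}. Take a
clique on vertices $x_1,\dots,x_\Delta$ of cost $1$, and join a vertex
$x_0$ of cost $0$ to $x_\Delta$. Then $S=\{x_0,\dots,x_{\Delta-1}\}$. Let
$x_0$ bid $1$ and the rest of $S$ bid $0$. Every cover contains $x_0$ or
$x_\Delta$, so it costs at least $1=b(S)$ under $\bb$. For $1\le i<\Delta$,
the cover $V\setminus\{x_0,x_i\}$ costs exactly $1$ under $\bb$. Thus $(*)$
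holds and $\TUmin(\cc)\le1$. On the other hand, $\M^*$ pays $1$ to $x_0$
and $\Delta-1$ to each of the $\Delta$ clique vertices.
\end{proof}

\end{document}
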